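# Exact statistics near the π-mode of the Fermi–Pasta–Ulam β system: a Meixner law in place of the Tsallis distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Fermi–Pasta–Ulam β ring started from a small random modulation of the π-mode, and we determine the distribution in time of $\eta_n=x_n+x_{n-1}$. For long chains, at any fixed ratio of the energy density $\epsilon$ to the instability threshold, we prove that this distribution is the same on all time windows between the scales $\epsilon^{-1}$ and $\epsilon^{-2}$. As the number of unstable modes grows, it converges after an explicit rescaling to the law with characteristic function $(\cosh t)^{-1/2}$. This law has no free parameter and is neither Gaussian nor Tsallis. The stochasticity indicator $\rho$ tends to a universal constant, approximately $1.42$.

## 1. Introduction

The Fermi–Pasta–Ulam (FPU) chain [1] is the standard model for the study of long-lived states that precede thermal equilibrium. One way to produce such a state is to excite the π-mode, an exact solution in which neighbouring particles move in opposition. On a ring of $N$ particles it becomes unstable above the energy density $\epsilon_t\sim\pi^2/(3\beta N^2)$ [3].

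Leo, Leo and Tempesta [2] followed this instability through the observable $\eta_n=x_n+x_{n-1}$, which vanishes on the π-mode. They introduced the ratio $\rho$ of its standard deviation to its mean absolute deviation. Their main finding was numerical: in the regime of weak chaos, where several modes are unstable, the histogram of $\eta_n$ is well fitted by a Tsallis distribution. Antonopoulos, Bountis and Basios [4] confirmed the fit, but found that the fitted index drifts with the integration time. They related the drift to the chaotic breathers of [5]. We know of no published derivation of the distribution.

Short waves in the chain are described by the nonlinear Schrödinger equation (NLS) for times of order $\epsilon^{-1}$ [6, 7]; see [8] for a survey of rigorous results on FPU chains. For NLS itself, the perturbed plane wave was analysed by finite-gap methods in [12]. Rayleigh statistics of its amplitude were observed numerically in [9], and amplitude statistics were studied by soliton-gas theory in [10, 11]. The observable $\eta_n$, however, measures the *slope* of the envelope. Its statistics also require times much longer than $\epsilon^{-1}$.

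In this paper we derive the distribution from the FPU equations of motion, with no ergodic or kinetic hypothesis. We let first $N\to\infty$ and then $\epsilon/\epsilon_t\to\infty$. For $\epsilon^{-1}\ll t\ll\epsilon^{-2}$, the limit density of $\eta_n/(\epsilon\sqrt{3\beta/2})$ is
$$f_*(y)=(2\pi)^{-3/2}\left|\Gamma\!\left(\tfrac14+\tfrac{iy}{2}\right)\right|^2 .\tag{1}$$

Several tools come from elsewhere: the normal coordinates of [13, 14], modified energies as in [20], separated variables and reduction modulo total derivatives [16, 17], and the "crushed ice" effect of potential theory [19]. The operator $\mathcal L$ of Section 4.3 is modelled on Loewner evolutions with Lie group symmetry [18].

Section 2 collects the facts on NLS that we use. Section 3 states the results, Section 4 proves them, and Section 5 lists what remains open.

## 2. The integrable scenario

Consider, on the circle $\mathbb R/\ell\mathbb Z$,
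$$i\psi_\tau=\psi_{XX}+2|\psi|^2\psi .\tag{2}$$
Let $\boldsymbol\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices, and let $M(\lambda)$ be the monodromy matrix of
$$\phi_X=-i(\operatorname{Re}\psi\,\sigma_1+\operatorname{Im}\psi\,\sigma_2+\lambda\sigma_3)\phi .$$
The function $\Delta=\operatorname{tr}M$ is conserved by (2). We call the zeros of $\Delta^2-4$ *eigenvalues*. Counted with multiplicity, they form the spectrum of
$$L=i\sigma_3\partial_X+\begin{pmatrix}0&-\bar\psi\\ \psi&0\end{pmatrix}\quad\text{on }\mathbb R/2\ell\mathbb Z .$$
A potential is *simple* if all its eigenvalues are simple. It is *standard* if its nonreal eigenvalues are simple and its real ones double. A standard potential is *finite-gap* if it has finitely many nonreal eigenvalues. Let $\mathbb T(\psi)$ be the connected component of $\psi$ in its isospectral set in $L^2$. We use the following published results.

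a) *Genericity* [13, Theorem 1.2], [15]. Simple potentials are dense in $H^1$. Standard potentials form an open, path-connected subset of $H^1$ containing $0$.

b) *Normal coordinates* [13, Theorem 1.1 and Corollary 1.1], [14]. Every simple potential, and also $0$, has an open neighbourhood $\mathcal W\subset L^2$ of standard potentials with real-analytic canonical coordinates $(z_j)_{j\in\mathbb Z}$. For each $m$ these restrict to coordinates on $\mathcal W\cap H^m$, with values in the corresponding weighted sequence space. For $\varphi\in\mathcal W$, the set $\mathbb T(\varphi)$ lies in $\mathcal W$ and is the torus on which the actions $I_j=|z_j|^2$ are fixed. The Hamiltonians of the NLS hierarchy depend only on the actions. Finite-gap potentials are smooth and dense in $\mathcal W\cap H^m$.

Thus (2) rotates each $z_j$ with an analytic frequency $\omega_j$. We write $\mathbb E_\psi$ for the Haar average on $\mathbb T(\psi)$.

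We also use the standard description of the hierarchy [21]. Let $\mathcal R=\mathbb C[a_k,b_k:k\ge1]$, give $a_k,b_k$ weight $k$, and put $c_k=a_k+ib_k$. Define a formal unit vector $s(\lambda)$ by
$$s_1=\sum a_k\lambda^{-k},\qquad s_2=\sum b_k\lambda^{-k},\qquad s_3=\sqrt{1-s_1^2-s_2^2}.$$
The hierarchy consists of the commuting derivations $D_k$, of weight $k$, given by
$$D(\mu)s(\lambda)=\frac{s(\mu)\times s(\lambda)}{\mu-\lambda},\qquad D(\mu)=\sum_{k\ge0}\mu^{-k-1}D_k .\tag{3}$$
Here $\psi=c_1$, $D_0$ is the phase rotation, $\partial_X=2D_1$ and $\partial_\tau=4D_2$. This identifies $\mathcal R$ with the differential polynomials in $\psi,\bar\psi$, which we evaluate at $X=0$. In particular,
$$\psi_X=2ic_2,\qquad D_kc_j=ic_{j+k}+(\text{terms of degree}\ge3).\tag{4}$$

## 3. The π-mode solution: exact statistics

Let $N$ be even, $\beta>0$, and
$$H=\sum_{n\in\mathbb Z/N\mathbb Z}\Big[\tfrac12p_n^2+\tfrac12(x_{n+1}-x_n)^2+\tfrac\beta4(x_{n+1}-x_n)^4\Big].$$
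For $\ell>0$ put
$$h=\ell/N,\qquad \epsilon=h^2/(3\beta).$$
Then $\epsilon/\epsilon_t\to(\ell/\pi)^2$ as $N\to\infty$, and about $\ell/\pi$ pairs of modes are unstable. We take
$$x_n(0)=(-1)^n\sqrt{\epsilon/2}\,\operatorname{Re}\psi_0(nh),\qquad p_n(0)=(-1)^n\sqrt{2\epsilon}\,\operatorname{Im}\psi_0(nh),\tag{5}$$
and pass to the centre-of-mass frame, so that $\sum x_n=\sum p_n=0$. The choice $\psi_0=1$ gives the π-mode, with energy density $\epsilon+O(\epsilon^2)$.

We perturb it by
$$\psi_0=1+\delta f,\qquad f(X)=\sum_{m\in\mathbb Z}f_me^{-2\pi imX/\ell}.$$
The $f_m$ are independent circular complex Gaussian variables of variance $\ell^{-1}W(2\pi m/\ell)$. The function $W$ is fixed, positive, continuous and rapidly decreasing.

**Theorem 1 (quasi-stationarity).** *Fix $\ell,\delta>0$. For almost every $f$ the following holds. Let $N\to\infty$, let $n_N$ be any sites, and let $J_N\subset[0,t_N]$ be any intervals with*
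$$\epsilon|J_N|\to\infty,\qquad \epsilon^2t_N\to0 .$$
*For $t$ uniform in $J_N$, the distribution of $\eta_{n_N}(t)/(\epsilon\sqrt{3\beta/2})$ converges weakly and with all moments. Its limit $\nu_{\psi_0}$ is the law of $\operatorname{Re}\psi_X(0)$ under the Haar measure of $\mathbb T(\psi_0)$.*

As in [2], this concerns one site and one trajectory. No average over $f$ is taken.

**Theorem 2 (the universal law).** *Let $\ell\to\infty$, with $\delta\le\ell^{-4}$ and $\log(1/\delta)=o(\ell)$. Then, in probability, $\nu_{\psi_0}$ converges weakly and with all moments to the law of*
$$Y=\int_0^1B_1\,dB_2 ,$$
*where $B_1,B_2$ are independent standard Brownian motions.*

Given $B_1$, the variable $Y$ is Gaussian with variance $\int_0^1B_1^2$. The Cameron–Martin formula therefore gives
$$\mathbb E\,e^{itY}=(\cosh t)^{-1/2}.\tag{6}$$
This is a Meixner, or generalized hyperbolic secant, law. Its density is (1) [22], and Stirling's formula gives $f_*(y)\sim(\pi|y|)^{-1/2}e^{-\pi|y|/2}$.

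**Corollary.** *Let $\sigma$ and $\theta$ be the standard deviation and the mean absolute deviation of $\eta_n$ over $J_N$. In the iterated limit of Theorems 1 and 2, $\sigma/\epsilon\to\sqrt{3\beta}/2$, the kurtosis tends to $7$, and*
$$\rho=\frac\sigma\theta\ \longrightarrow\ \rho_*=\frac{\pi}{2\sqrt2}\left(\int_0^\infty\frac{1-(\cosh t)^{-1/2}}{t^2}\,dt\right)^{-1}>\sqrt{\frac\pi2}.$$
*The limit law is not a weak limit of Gaussian or Tsallis distributions, whatever their scales and indices $1<q<3$.*

*Proof.* From (6), $\mathbb EY^2=1/2$ and $\mathbb EY^4=7/4$. Also $\mathbb E|Y|=\frac2\pi\int_0^\infty(1-\mathbb Ee^{itY})t^{-2}dt$. The strict inequality is Jensen's inequality for the conditional variance. Tsallis laws with $1<q<3$ are scaled Student laws, so their nondegenerate weak limits are Student or Gaussian. Neither has the tail of $f_*$. ∎

The constant is $\rho_*\approx1.42$, against $\sqrt{\pi/2}\approx1.25$ for a Gaussian. A Tsallis law with the same $\rho$ has $q\approx1.41$, while one with the same kurtosis has $q=17/13$. An effective index therefore depends on how it is fitted.

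The values reported in [2] for $N=128$ and $\epsilon=0.006$ are $\rho=1.461$ and $q=1.463$. That run is not a test of the theorems. It has only five unstable pairs and lasts longer than $\epsilon^{-2}$, and its fitted width is between two and three times ours.

## 4. Proofs

### 4.1. Equidistribution on the torus

**Lemma 1.** *For almost every $f$, the potential $\psi_0$ is simple, and Haar measure is the only probability on $\mathbb T(\psi_0)$ invariant under (2).*

*Proof.* The zero set of a nontrivial real-analytic function on a connected open subset of $H^1$ is null for the law of $\psi_0$. Indeed, it is covered by countably many sets $\{F=0,\ \partial F\ne0\}$, where $F$ is an iterated partial derivative in the real Fourier coordinates and $\partial$ is one more. Each such set is null by Fubini's theorem.

Locally, the nonsimple potentials are the zeros of countably many discriminants of finite groups of eigenvalues. These are nontrivial by a), so $\psi_0$ is almost surely simple.

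Call a connected component of a set $\mathcal W\cap H^1$ a *cell*. Call it *good* if $m\cdot\omega\not\equiv0$ on it for every finitely supported integer vector $m\ne0$. By the first paragraph and the Kronecker–Weyl theorem, it suffices to show that every cell containing a simple potential is good.

In a good cell, a residual set of potentials $\varphi$ have orbits dense in $\mathbb T(\varphi)$. In any other cell, density fails on the residual set where all $z_j\ne0$. Density of an orbit does not depend on the coordinates, so overlapping cells are of the same type.

The cell containing $0$ is good. Indeed, averaging $\int|\psi|^4$ over the linear flow gives, up to an overall sign,
$$\omega_j=(2\pi j/\ell)^2+\tfrac2\ell I_j-\tfrac4\ell\textstyle\sum_iI_i+\text{higher order terms}.$$
So $m\cdot\omega\equiv0$ forces $m_j=2\sum_im_i$ for all $j$, and hence $m=0$.

By a), any simple potential is joined to $0$ by a polygonal path $\varphi_s$ of standard potentials. A standard potential is nonsimple only if $M(\lambda)=\pm\mathbf 1$ for a real $\lambda$.

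The map $(\lambda,\varphi)\mapsto M\in SU(2)$, for real $\lambda$, is a submersion. To see this, transport a vector orthogonal to the range of its differential by the fundamental solution, obtaining $v(X)\in\mathbb R^3$ of constant length. Variations of $\varphi$ give $v_1=v_2=0$. Variation of $\lambda$ gives $\int v_3=0$. Hence $v=0$.

By parametric transversality, for generic small $\varphi'$ the two-parameter family $M(\lambda,\varphi_s+\varphi')$ avoids $\pm\mathbf 1$ in this three-dimensional group. The translated path consists of simple potentials. It is therefore covered by a chain of overlapping cells, which joins the given cell to that of $0$. ∎

### 4.2. The chain up to time $\epsilon^{-2}$

In this subsection $\ell$ and $\psi_0$ are fixed, and constants are independent of $h$. We identify functions on the grid $X=nh$ with trigonometric polynomials with frequencies $k\in\frac{2\pi}\ell\mathbb Z\cap(-\frac\pi h,\frac\pi h]$.

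Put $w_n=(-1)^{n+1}(x_{n+1}-x_n)$, and let $\Omega$ be the multiplier $2\cos(hk/2)$. Then $\ddot w=-\Omega^2(w+\beta w^3)$, and $w$ has no component at $k=\pi/h$. With
$$u=(w+i\Omega^{-1}\dot w)/\sqrt{2\epsilon},\qquad \tau=h^2t/4,$$
the equations of motion become
$$u_\tau=-4ih^{-2}\Omega u-\tfrac83\,i\,\Omega(\operatorname{Re}u)^3 .\tag{7}$$
By (5), $u(0)$ is bounded in $H^3$ and tends to $\psi_0$. Conservation of $H$ bounds $\|u\|_{L^2}$ for all times.

**Lemma 2.** *There are $c_0,C>0$ such that $\|u(\tau)\|_{H^3}\le C$ for $0\le\tau\le c_0h^{-2}$ and small $h$.*

*Proof.* Equation (2) conserves a quantity $\int|\psi_{XXX}|^2+Q_4+Q_6+Q_8$. Here $Q_d$ is the integral of a phase-invariant differential polynomial of degree $d$ with $8-d$ derivatives. Let $\Pi$ project onto $|k|\le1/(100h)$, and set
$$e(k)=4h^{-2}(2-\Omega(k)),\qquad Q^h(u)=\ell\sum_ke(k)^3|\hat u_k|^2+(Q_4+Q_6+Q_8)(\Pi u).$$
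We have $e(k)\asymp k^2$ and $e(k)=k^2+O(h^2k^4)$. The Gagliardo–Nirenberg inequality and the $L^2$ bound give $|Q_d(\Pi u)|\le C(1+\|u\|_{H^3}^{5/3})$. Hence
$$Q^h(u)\ge c\|u\|_{H^3}^2-C.\tag{8}$$

Write a form of degree $d$ as $\sum m\prod_j\hat u_{k_j}^{\varsigma_j}$, with a symmetric symbol $m$. Here $\varsigma_j=\pm$, the minus sign denotes conjugation, and $\sum\varsigma_jk_j\in\frac{2\pi}h\mathbb Z$. Let $K_1\ge K_2\ge\cdots$ be the numbers $1+|k_j|$ in decreasing order, so that $K_1\le dK_2$. By Young's inequality and the bound $\sum(1+k^2)|\hat u_k|\le C\|u\|_{H^3}$,
$$|m|\le CK_1^6K_3^2\quad\text{implies that the form is }O(\|u\|_{H^3}^d).\tag{9}$$
Differentiation along the linear part of (7) multiplies a symbol by $-i\Phi$, where $\Phi=4h^{-2}\sum\varsigma_j\Omega(k_j)$. Differentiation along the cubic part raises the degree by two and preserves any bound $O(K_1^p)$.

We claim that all symbols of $dQ^h/d\tau$ satisfy
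$$|m|\le Ch^2K_1^6\,(|\Phi|+K_3^2).\tag{10}$$
Call a tuple *low* if all $|k_j|\le1/(100h)$, and *balanced* if $\sum\varsigma_j=0$. On low tuples $\sum\varsigma_jk_j=0$. On low unbalanced tuples $|\Phi|\ge h^{-2}$.

*Degrees 6, 8, 10.* On low balanced tuples, the corresponding symbol for (2) vanishes. Replacing $k^2$ by $e(k)$ and $2$ by $\Omega$ produces errors $O(h^2K_1^6)$. Errors due to $\Pi$ are $O(K_1^4)$ and occur only when $K_1\ge c/h$. On all other tuples the symbol is $O(K_1^4)$, and either $K_1\ge c/h$ or $|\Phi|\ge h^{-2}$. This gives (10).

*Degree 4.* The quadratic part of $Q^h$ contributes a constant multiple of
$$\Xi=\sum_j\varsigma_j(\Omega e^3)(k_j).$$
On low unbalanced tuples, $|\Xi|\le CK_1^6$ suffices.

On low balanced tuples we may assume $k_1-k_2+k_3-k_4=0$. For smooth $F$,
$$F(k_1)-F(k_2)+F(k_3)-F(k_4)=(k_2-k_1)(k_4-k_1)\langle F''\rangle,$$
where $\langle\cdot\rangle$ averages over the points $k_1+s(k_2-k_1)+s'(k_4-k_1)$, $s,s'\in[0,1]$. Hence
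$$\Xi=-\Phi\,\frac{\langle(\Omega e^3)''\rangle}{\langle e''\rangle}=-\Phi\big(30\langle k^4\rangle+O(h^2K_1^6)\big).$$
The polynomial $30\langle k^4\rangle$ is the value of the quotient for (2). By the conservation law, its contribution is cancelled by the derivative of $Q_4$ along the linear part. The remainder satisfies (10).

On tuples that are not low, write $\Xi=64h^{-6}\sum_jF(\varsigma_j\Omega_j)$. Here $\Omega_j=\Omega(k_j)$, and $F$ is the odd $4$-periodic extension of $x(2-x)^3$ from $[0,2]$. This extension is Lipschitz. Let $k_3,k_4$ be the two frequencies of smallest modulus. Then $\Omega_3,\Omega_4=2+O(h^2K_3^2)$, and $2\varsigma_3+2\varsigma_4$ is a multiple of the period. Therefore
$$\Big|\sum_jF(\varsigma_j\Omega_j)\Big|\le C\Big(\Big|\sum_j\varsigma_j\Omega_j\Big|+h^2K_3^2\Big).$$
Since $K_1\ge c/h$, (10) follows again.

Now let $Z$ have the symbols $m/(i\Phi)$ where $|\Phi|\ge K_3^2$, and zero elsewhere. These symbols are $O(h^2K_1^6)$. By (9) and (10), both $Z$ and $\frac d{d\tau}(Q^h+Z)$ are $O(h^2)$ on bounded sets of $H^3$. A continuity argument using (8) completes the proof. ∎

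*Proof of Theorem 1.* Put $\psi^h=e^{2it}u$. By Lemma 2 and (7), $\psi^h_\tau$ is bounded in $H^1$. The cube on the grid differs from the pointwise cube by $O(h^3)$ in $L^2$. Consequently
$$i\psi^h_\tau=\psi^h_{XX}+2|\psi^h|^2\psi^h+\sum_{m=-4,4,8}e^{imt}C_m(\psi^h)+O_{H^{-1}}(h^2),$$
where the $C_m$ are cubic monomials. The function
$$v=\psi^h+h^2\sum_m\frac{e^{imt}}{4m}C_m(\psi^h)$$
is $O(h^2)$-close to $\psi^h$ in $H^3$ and solves (2) up to $O_{H^{-1}}(h^2)$.

The $L^2$-gradient of $\Delta(\lambda,\cdot)$ consists of entries of the monodromy matrix based at $X$, so it is bounded in $H^1$ on bounded sets. Hence, for each $\lambda$,
$$\Delta(\lambda,v(\tau))=\Delta(\lambda,v(0))+O(h^2\tau).$$
For $t\le t_N$ the error tends to zero.

The curves $\{v:0\le t\le t_N\}$ lie in a fixed compact subset of $H^2$. Each of their Hausdorff limits is connected, contains $\psi_0$, and is isospectral to it. It therefore lies in $\mathbb T(\psi_0)$.

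By the Arzelà–Ascoli theorem and uniqueness for (2), on $\tau$-intervals of any fixed length $v$ is uniformly $o(1)$-close in $H^2$ to an exact solution. The $\tau$-length of $J_N$ diverges, so every limit of the empirical measures of $v$ is invariant under (2). By Lemma 1 it is Haar measure.

Since $v_\tau$ is bounded in $H^{-1}$, integration by parts shows that the phase $e^{-2it}$ is asymptotically uniform and independent of $v$. By uniqueness, Haar measure is invariant under translations and phase rotations.

Finally, the definition of $w$ gives
$$\eta_n=(-1)^n\epsilon\sqrt{3\beta/2}\;\operatorname{Re}(\nabla_hu)(nh),$$
where $\nabla_h$ has symbol $\frac{2i}he^{-ihk}\tan\frac{hk}2$ for $|k|<\pi/h$. This symbol is $ik+O(hk^2)$ for $|k|\le\pi/(2h)$, and $O\big(h^{-2}(\pi/h-|k|)^{-1}\big)$ otherwise. The Cauchy–Schwarz inequality yields $\|\nabla_hu-u_X\|_\infty\le Ch\|u\|_{H^3}$. This proves weak convergence. The rescaled observable is uniformly bounded, so the moments converge too. ∎

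### 4.3. Two algebraic lemmas

Put $G(\lambda)=s_3+is_1=1+\sum_kG_k\lambda^{-k}$.

**Lemma 3.** $\mathcal R=\mathbb C[G_1,G_2,\dots]+\sum_kD_k\mathcal R$.

*Proof.* At fixed weight the degree is bounded. It therefore suffices to reduce each monomial modulo terms of the same weight and higher degree.

Send $\prod_{r\le p}x_r^{i_r}\prod_{r\le q}\tilde x_r^{\,j_r}$ to $\prod c_{i_r+1}\prod\bar c_{j_r+1}$. This identifies polynomials symmetric separately in $x$ and $\tilde x$ with the elements of bidegree $(p,q)$. By (4), the linear part of $D_k$ becomes multiplication by $i(\sum x_r^k-\sum\tilde x_r^k)$. If $p\ne q$, then $D_0$ is invertible.

Let $p=q$. Power sums generate the symmetric polynomials. Modulo these multipliers, our polynomial therefore equals a polynomial $P$ symmetric in all $2p$ variables. Replace each monomial of $P$ by $\prod G_{i_r+1}\prod G_{j_r+1}$. Since $G_k=\frac i2(c_k+\bar c_k)+\cdots$, the lowest-degree part of the result is a nonzero multiple of $P$ in bidegree $(p,p)$, plus terms of unequal bidegree. ∎

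Let $e_1,e_2,e_3$ be the standard basis. Define derivations of $\mathcal R$ by
$$\mathcal Ks=\lambda^{-1}s'(\lambda),\qquad J_as=\lambda^{-1}e_a\times s(\lambda).$$
They preserve the relation $s\cdot s=1$. Put
$$\mathcal L=\tfrac12\mathcal K+\tfrac14\sum_{a=1}^3J_a^2,\qquad \mathbb E_*F=(e^{\mathcal L}F)(0).$$
The exponential is a finite sum, because $\mathcal L$ lowers the weight by two. Let $g(\lambda)=\sqrt{\lambda^2+1}\sim\lambda$.

**Lemma 4.** *The functional $\mathbb E_*$ has the following properties.*

(i) $\mathbb E_*D_kF=0$ *for all $k$ and $F$.*

(ii) $\displaystyle\mathbb E_*\prod_{i=1}^mG(\lambda_i)=\prod_ig'(\lambda_i)\prod_{i<j}\frac{g(\lambda_j)-g(\lambda_i)}{\lambda_j-\lambda_i}$.

(iii) $\mathbb E_*(\operatorname{Re}\psi_X)^p=\mathbb EY^p$ *for all $p$.*

*Proof.* (i) Let $\mathbf s=s(\lambda_1)\otimes\cdots\otimes s(\lambda_m)$, and let $A_i^a$ act as $e_a\times$ on the $i$-th factor. Put
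$$A^a=\sum_i\frac{A_i^a}{\lambda_i},\qquad T^a=\sum_i\frac{A_i^a}{\mu-\lambda_i},\qquad \mathcal D=\frac{\partial_\mu}{2\mu}+\sum_i\frac{\partial_{\lambda_i}}{2\lambda_i}.$$
Repeated vector indices are summed. We have
$$\mathcal L\mathbf s=(\mathcal D+\tfrac14A^aA^a)\mathbf s,\qquad \mathbf t:=D(\mu)\mathbf s=s_b(\mu)T^b\mathbf s.$$
The Leibniz rule gives
$$\mathcal L\mathbf t=T^b\mathcal D\big(s_b(\mu)\mathbf s\big)-\frac{\mathbf t}{2\mu^2}+\frac{\varepsilon_{cab}}{2\mu}s_b(\mu)T^cA^a\mathbf s+\frac14s_b(\mu)T^bA^aA^a\mathbf s .$$
Partial fractions give
$$[\mathcal D,T^b]=\frac{A^b+T^b}{2\mu^2},\qquad [T^b,A^a]=\frac{\varepsilon_{bac}}\mu(A^c+T^c),$$
and hence
$$[T^b,A^aA^a]=\frac2\mu\varepsilon_{bac}T^cA^a+\frac2{\mu^2}(A^b+T^b).$$
Substitution yields $\mathcal L\mathbf t=(\mathcal D+\frac14A^aA^a-\frac1{2\mu^2})\mathbf t$. The coefficients of the tensors $\mathbf s$ span $\mathcal R$, so
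$$[\mathcal L,D(\mu)]=\tfrac12\,\partial_\mu\big(D(\mu)/\mu\big).$$
Thus $\mathcal L$ preserves $\sum_kD_k\mathcal R$. All elements of this space vanish at $0$.

(ii) The vector $(i,0,1)$ is isotropic, so $\sum_aJ_aG(\lambda)J_aG(\mu)=-G(\lambda)G(\mu)/(\lambda\mu)$. Therefore $\mathcal L$ acts on $\prod G(\lambda_i)$ as
$$\mathcal H=\mathcal D-\tfrac12\sum_i\lambda_i^{-2}-\tfrac12\sum_{i<j}(\lambda_i\lambda_j)^{-1}.$$
Replace $g$ by $\sqrt{\lambda^2+r}$ on the right of (ii), and call the result $\Psi_r$. It is the product of $\prod\lambda_i/\prod_{i<j}(\lambda_j-\lambda_i)$ and a function of the $\lambda_i^2+r$. The second factor is annihilated by $\partial_r-\mathcal D$. Differentiating the first gives $\partial_r\Psi_r=\mathcal H\Psi_r$. Together with $\Psi_0=1$, this determines the series coefficient by coefficient.

(iii) On polynomials in $a_1,b_2$ one has $\mathcal L=\frac14(\partial_{a_1}^2+a_1^2\partial_{b_2}^2)$. This generates the diffusion $a_1=B_1/\sqrt2$, $b_2=\frac12\int B_1\,dB_2$. By (4), $\operatorname{Re}\psi_X=-2b_2$, and $Y$ is symmetric. ∎

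### 4.4. Averages on a finite-gap torus

Let $\psi\in\mathcal W$ be finite-gap. Let $R$ be the monic polynomial, of degree $2n\ge2$, whose roots are its nonreal eigenvalues. The curve $y^2=R(\lambda)$ has two points $\infty_\pm$, at which $y\sim\pm\lambda^n$.

For $k\ge1$, let $dp_k$ be the unique meromorphic differential with real periods whose only singular parts are $\pm d(g^k)$ at $\infty_\pm$. By uniqueness it is odd under exchange of the sheets and real under conjugation. So $dp_k=kP_k\,d\lambda/y$, where $P_k$ is real and monic of degree $n+k-1$.

**Lemma 5.** *The functional $\mathbb E_\psi$ annihilates $\sum_kD_k\mathcal R$, and near $\infty_+$*
$$\mathbb E_\psi\prod_{i=1}^mG(\lambda_i)=\frac{\det\big[p_k'(\lambda_i)/k\big]_{i,k=1}^m}{\prod_{i<j}(\lambda_j-\lambda_i)}.\tag{11}$$

*Proof.* Write the monodromy matrix based at $X$ as $\Delta/2-i\,\mathbf m\cdot\boldsymbol\sigma$. The vector $\mathbf m$ is entire and is real for real $\lambda$. It satisfies $\mathbf m\cdot\mathbf m=1-\Delta^2/4=RE^2$, with $E$ entire and having only real zeros. Hence $S=\mathbf m/E$ is entire.

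Apply the asymptotics $M=e^{-i\lambda\ell\sigma_3}+o(e^{\ell|\operatorname{Im}\lambda|})$ on the circles $|\lambda|=(j+\frac12)\pi/\ell$. After a choice of sign, they show that $S=e_3\lambda^n+\cdots$ is a real polynomial. The differential equation for the monodromy matrix gives $S=ys$.

Put $U=S_3+iS_1=yG$, and let $\gamma_1,\dots,\gamma_n$ be its roots. The points $(\gamma_a,S_2(\gamma_a))$ identify the complex level set $S\cdot S=R$ with an open subset of the $n$-th symmetric power of the affine curve [16]. For each polynomial $P$, the form
$$\alpha_P=\sum_aP(\gamma_a)\,d\gamma_a/S_2(\gamma_a)$$
is therefore holomorphic and closed.

By (3), $\widetilde D(\mu)=y(\mu)D(\mu)$ is a polynomial of degree $n-1$ in $\mu$ whose coefficients are commuting vector fields on the level set. Moreover,
$$\widetilde D(\mu)U(\lambda)=i\,\frac{S_2(\mu)U(\lambda)-U(\mu)S_2(\lambda)}{\mu-\lambda}.$$
Evaluation at $\lambda=\gamma_a$ and Lagrange interpolation give
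$$\alpha_P(\widetilde D(\mu))=i\,(P\bmod U)(\mu).\tag{12}$$
This extends to multiple roots by continuity.

Taking $\deg P<n$ shows that the $n$ vector fields are independent. The real level set is compact, so each of its components is a torus on which they form a constant frame. By b), the Haar measure of $\mathbb T(\psi)$ is invariant under the hierarchy. It is thus carried to the Haar measure of one component. This proves the first assertion.

Define $\mathcal AP=\mathbb E_\psi(P\bmod U)$. We claim that $\mathcal AP_k=0$. Since $dp_k$ has real periods, $\operatorname{Im}\alpha_{P_k}$ is exact. By (12), the coefficients of $\mathcal AP_k$ have zero real part. The phase rotation by $\pi$ conjugates the coefficients of $U$, so their imaginary parts vanish too.

Let $\varpi(\lambda)=\prod_i(\lambda_i-\lambda)$. On polynomials of degree less than $n$, the map $P\mapsto\varpi P\bmod U$ has determinant $\prod_iU(\lambda_i)$. By (12), its matrix consists of $n$ closed forms evaluated on the constant frame. A closed form on a torus is cohomologous to its average. Hence the mean of this determinant is the determinant of the means:
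$$\mathbb E_\psi\prod_iU(\lambda_i)=\det\big(P\mapsto\mathcal A(\varpi P)\big).$$

Finally, consider the map $P\mapsto(\mathcal AP,P(\lambda_1),\dots,P(\lambda_m))$ on polynomials of degree less than $n+m$. Compute its determinant in the two monic bases
$$1,\dots,\lambda^{n-1},P_1,\dots,P_m\qquad\text{and}\qquad 1,\dots,\lambda^{m-1},\ (-1)^m\varpi\lambda^j\quad(0\le j<n).$$
This gives $\det[P_k(\lambda_i)]=\prod_{i<j}(\lambda_j-\lambda_i)\,\mathbb E_\psi\prod_iU(\lambda_i)$. Division by $\prod_iy(\lambda_i)$ proves (11). ∎

### 4.5. The spectrum of the perturbed mode

The function $g$ maps the upper half-plane, slit along $(0,i]$, conformally onto the upper half-plane. Write $\xi=\operatorname{Re}g$, and put $k_j=\pi j/\ell$ and $\nu_j=\sqrt{1-k_j^2}$. We need two properties of a sequence of potentials with $\ell\to\infty$.

**(S1)** For all $K,\kappa>0$ and large $\ell$, no eigenvalue lies in the region $\operatorname{Im}g>\kappa(1+\xi^2)^{-K}$.

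**(S2)** There are $r_\ell\le1/\ell$, with $\log(1/r_\ell)=o(\ell)$, such that the following holds for every $a>0$ and large $\ell$. Whenever $a\le k_j\le1-a$, some simple eigenvalue lies within $1/\ell$ of $i\nu_j$ and at distance at least $r_\ell$ from all other eigenvalues.

**Lemma 6.** *Property (S1) holds whenever $\|\psi-1\|_\infty\to0$ and each $C^m$ norm stays bounded. Under the hypotheses of Theorem 2, every sequence $\ell\to\infty$ has a subsequence along which $\psi_0$ almost surely satisfies these bounds and (S2).*

*Proof.* For $\psi=1$, the operator $L$ acts on the frequency $e^{-ikX}$ as
$$L_0(k)=\begin{pmatrix}k&-1\\1&-k\end{pmatrix},\qquad (L_0-\lambda)^{-1}=\frac{L_0+\lambda}{k^2-1-\lambda^2}.$$
A Neumann series excludes eigenvalues of $L$ from any compact set disjoint from $\mathbb R\cup[-i,i]$, for large $\ell$.

Every eigenvalue satisfies $|\operatorname{Im}\lambda|\le\|\psi\|_\infty$. Let $\phi$ be an eigenfunction. Let $\tilde s$ be the series $s$, truncated at order $m$ and evaluated at $\operatorname{Re}\lambda$. By (3),
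$$\partial_X\big(\phi^*(\tilde s\cdot\boldsymbol\sigma)\phi\big)=\big(2\tilde s_3\operatorname{Im}\lambda+O(|\operatorname{Re}\lambda|^{-m})\big)|\phi|^2 .$$
Integration over a period gives $|\operatorname{Im}\lambda|\le C_m|\operatorname{Re}\lambda|^{-m}$ for large $|\lambda|$, uniformly in $\ell$. This proves (S1).

For the random data, apply $\sup|F|^p\le C_p\int(|F|^p+|F'|^p)$ to the derivatives of $f$, with $p$ large. It gives $\|f\|_{C^m}\le\ell^{1/10}$ with probability tending to one.

Let $a\le k_j\le1-a$. The unperturbed eigenvalue $i\nu_j$ is double and comes from $k=\pm k_j$. With $\zeta=k_j-i\nu_j$, the right and left eigenvectors for $k_j$ are $(1,\zeta)$ and $(1,-\zeta)$. For $-k_j$, replace $\zeta$ by $-\bar\zeta$.

The resolvent is $O(\ell)$ on a circle of radius $c/\ell$ about $i\nu_j$. Reduction to the Riesz subspace shows that the eigenvalues inside are those of a $2\times2$ matrix
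$$i\nu_j+\delta\mathsf B+O(\delta^2\ell\|f\|_\infty^2).$$
Both diagonal entries of $\mathsf B$ equal $2\operatorname{Re}f_0/(\zeta-\bar\zeta)$. The product of the other two is
$$|1-\zeta^2|^{-2}\,(\bar\zeta\bar f_{-j}-\zeta f_j)(\bar\zeta f_{-j}-\zeta\bar f_j),$$
as in the splitting calculation of [12].

Each bracket is a circular Gaussian variable of variance at least $c/\ell$. With probability $1-O(\ell^{-1/2})$, all brackets exceed $\ell^{-5/4}$ in modulus. The squared distance between the two eigenvalues is then at least
$$c\,\delta^2\ell^{-5/2}-C\delta^3\ell^{13/10}\ge c'\delta^2\ell^{-5/2}.$$
We may take $r_\ell=\delta\ell^{-2}$. The Borel–Cantelli lemma and a diagonal choice over $m$ and $a$ give the subsequence. ∎

### 4.6. The limit of many unstable modes

Near $\infty_+$, write $p_k=g^k+\sum_{j\ge1}d_{kj}g^{-j}$ up to a constant. The $d_{kj}$ are real.

**Lemma 7.** *For finite-gap potentials satisfying (S1) and (S2), every $d_{kj}$ tends to zero.*

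*Proof.* The function $v=\operatorname{Im}p_k$ is single-valued and harmonic on the affine curve. Choose its additive constant so that it is odd under exchange of the sheets. It is then also odd under conjugation, so it vanishes over the real axis.

Put $V_j=\operatorname{Im}g^j$. Fix $K>j+k$ and $\kappa\in(0,1)$, and let
$$b(\xi)=\kappa(1+\xi^2)^{-K},\qquad \chi=\chi_0(\operatorname{Im}g/b(\xi)).$$
Here $\chi_0$ is smooth, equals $0$ on $(-\infty,2]$, and equals $1$ on $[3,\infty)$. Constants below do not depend on $\kappa$ or $\ell$.

By (S1), the curve splits into two sheets over the support of $\chi$. Over the upper half-plane, define $\varphi=v-\chi V_k$, where $\chi V_k$ is taken with opposite signs on the two sheets. Then $|\varphi|$ is a function of $\lambda$ that vanishes on $\mathbb R$. Its Dirichlet integral $\|\nabla\varphi\|^2$ is finite, and is the same in the coordinates $\lambda$ and $g$.

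*Step 1: the trace on the slit is small.* Let $\lambda_0$ be an eigenvalue given by (S2). The function $\varphi$ changes sign on going once around it. Hence $|\varphi|$ has a zero on each circle $|\lambda-\lambda_0|=r<r_\ell$. By Poincaré's inequality on these circles, its mean square on $r_\ell/4<r<r_\ell/2$ is at most a constant times its Dirichlet integral there.

Circular means at radii $r<r'$ differ by at most $C\sqrt{\log(r'/r)}$ times the Dirichlet norm on the annulus. On a disc $\mathsf D$ of radius $C_a/\ell$ about $\lambda_0$, the trace and Poincaré inequalities therefore give
$$\int_{\mathsf D\cap[0,i]}|\varphi|^2\le C_a\frac{\log(1/r_\ell)}\ell\int_{\mathsf D}|\nabla\varphi|^2 .$$
These discs have bounded overlap and cover the part $2a\le|\xi|\le1-2a$ of the slit.

In the $g$-plane we also have $\int_{-1}^1|\varphi|^2d\xi\le C\|\nabla\varphi\|^2$, because $\varphi$ vanishes on $[1,2]$. We use this on the rest of the slit, and let first $\ell\to\infty$ and then $a\to0$. The result is
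$$\int_{-1}^1|\varphi|\,d\xi=o(1)\|\nabla\varphi\|.\tag{13}$$

*Step 2: the Dirichlet integral is small.* On the sheet of $\infty_+$, define
$$\mathcal B_j(F)=\int(V_j\nabla F-F\nabla V_j)\cdot\nabla\chi .$$
In the layer $0<\operatorname{Im}g<3b$ one has
$$|\nabla\chi|\le C/b,\qquad |V_j\nabla\chi|+|\nabla V_j|\le C(1+|\xi|)^{j-1}.$$
Bound $|\varphi|$ in the layer by its boundary value plus the vertical integral of $|\nabla\varphi|$. The Cauchy–Schwarz inequality and (13) give
$$|\mathcal B_j(\varphi)|+|\mathcal B_k(\varphi)|\le(C\sqrt\kappa+o(1))\|\nabla\varphi\|.\tag{14}$$

Since $v$ and $V_k$ are harmonic, Green's formula gives $\|\nabla\varphi\|^2=-\mathcal B_k(\varphi)$. The boundary term on $|g|=r$ is $\int\varphi\,(\partial_rv-\chi\partial_rV_k)$. It tends to zero because $\varphi=O(r^{-1})$, $\nabla(v-V_k)=O(r^{-2})$, and $\chi\ne1$ only on arcs of length $O(r^{-2K})$. Hence $\|\nabla\varphi\|\le C\sqrt\kappa+o(1)$.

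*Step 3: the coefficients.* The divergence theorem and the orthogonality of sines on large semicircles give $\mathcal B_j(v-V_k)=\pi j\,d_{kj}$. Now $v-V_k=\varphi-(1-\chi)V_k$, and the bounds in the layer give $\mathcal B_j((1-\chi)V_k)=O(\kappa)$. With (14), we obtain $\limsup|d_{kj}|\le C\kappa$. Since $\kappa$ is arbitrary, the lemma follows. ∎

*Proof of Theorem 2.* Fix $F=(\operatorname{Re}\psi_X)^p$. It suffices to prove almost sure convergence of $\mathbb E_{\psi_0}F$ along the subsequences of Lemma 6.

By Lemma 1 and b), $\mathbb E_\psi F$ is continuous at $\psi_0$ in $H^m$ for $m\ge2$. For each $\ell$, choose a finite-gap potential $\psi$ so close to $\psi_0$ in $H^{\lceil\ell\rceil}$ that the two averages differ by at most $1/\ell$. We may also require that the norm bounds of Lemma 6 and (S2) persist, since for each $\ell$ the latter involves finitely many eigenvalues.

By Lemma 7, the right side of (11) converges coefficientwise to
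$$\frac{\det[g(\lambda_i)^{k-1}g'(\lambda_i)]}{\prod_{i<j}(\lambda_j-\lambda_i)}.$$
This is the expression in Lemma 4(ii). Hence $\mathbb E_\psi\to\mathbb E_*$ on $\mathbb C[G_1,G_2,\dots]$. Both functionals annihilate $\sum_kD_k\mathcal R$, so Lemma 3 and Lemma 4(iii) give
$$\mathbb E_\psi F\to\mathbb E_*F=\mathbb EY^p .$$
The characteristic function (6) is analytic near $0$, so the law of $Y$ is determined by its moments. Weak convergence follows. ∎

## 5. Open problems

We have identified the quasi-stationary distribution of $\eta_n$ near the unstable π-mode, in the limit of many unstable modes. It exceeds the Gaussian value of $\rho$, as observed in [2], but its tails are exponential. It comes from averaging over tori of the integrable envelope equation, and no generalized entropy is involved.

The authors of [2] asked whether the weakly chaotic regime eventually gives way to a fully chaotic one. Theorem 1 shows that the statistics do not change on times $o(\epsilon^{-2})$. The later evolution seen in [4, 5], through a chaotic breather to equipartition, remains without proof.

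Our limits are taken in a fixed order and without rates. A result at fixed $\epsilon$ as $N\to\infty$ would need a quantitative form of Lemma 1. The other one-mode solutions and the chain with fixed ends also remain to be treated.
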